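\documentclass{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheoremstyle{slanted}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmnote{#3}}
\newtheoremstyle{upright}{\medskipamount}{\medskipamount}{\upshape}{}{\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmnote{#3}}
\theoremstyle{slanted}
\newtheorem{res}{}[section]
\newtheorem*{res*}{}
\theoremstyle{upright}
\newtheorem{pg}[res]{}
\numberwithin{equation}{res}

\newcommand{\pgref}[1]{(\ref{#1})}
\newcommand{\kk}{\Bbbk}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\clB}{\mathbf{B}}
\newcommand{\clG}[1]{\mathbf{G}(#1)}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
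\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Embedding codepth $3$. Isolated singularities]{Local rings of embedding codepth $\mathbf{3}$.\\ Isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avramov conjectured that local rings of embedding codepth $3$ and class $\clG{r}$ are Gorenstein, and Christensen and Veliche found counterexamples. We determine how small the singular locus of a counterexample can be. The conjecture holds for complete rings that are Gorenstein in codimension $4$. For every $r\ge 2$ and over every field, it fails for cones over smooth threefolds in $\PP^6$. We find all Betti numbers of such cones, and we do the same for the class $\clB$.
\end{abstract}

\maketitle

\section{Introduction}

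\noindent
The completion of a commutative noetherian local ring $R$ can be written as $Q/I$, where $(Q,\n,k)$ is a regular local ring and $I\subseteq\n^2$. The projective dimension of $Q/I$ over $Q$ is the \emph{embedding codepth} of $R$. When it is $3$, the multiplication on $\Tor^Q_*(Q/I,k)$ places $R$ in one of the classes $\clB$, $\mathbf{C}(3)$, $\clG{r}$, $\mathbf{H}(p,q)$, and $\mathbf{T}$ of Weyman \cite{We} and Avramov, Kustin, and Miller \cite{AKM}. We say that $R$ has \emph{format} $(m,n)$ if $I$ is minimally generated by $m$ elements and $R$ has type $n$. The class and the format together determine the Tor algebra. A graded algebra is assigned the class and format of its completion.

Gorenstein rings that are not complete intersections lie in the classes $\clG{r}$, and Avramov \cite[3.10]{Av} conjectured that no other rings do. Christensen and Veliche \cite{CV} disproved this with rings of type $2$ in $\clG{2},\dots,\clG{5}$; they also found rings of types $1$ and $3$ in $\clB$. Their examples have depth $0$. Infinite families of counterexamples were later obtained by trimming Gorenstein ideals; see Christensen, Veliche, and Weyman \cite{CVW1}, VandeBogert \cite{VB}, and Ferraro and Hardesty \cite{FH}. Bounds on the formats of Cohen--Macaulay rings in $\clG{r}$ were conjectured in \cite[7.4]{CVW2}, and Hardesty \cite[4.1]{Ha} determined the formats of Cohen--Macaulay rings in $\clB$. On the geometric side, Fagerstrom \cite{Fa} showed that general sets of points in $\PP^3$ yield neither counterexamples nor rings in $\clB$.

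In this paper we decide exactly when such examples can be domains with an isolated singularity.

\begin{res*}[Theorem I]
Let $\kk$ be a field and let $d\ge2$, $r\ge 2$, $m$, and $n$ be integers. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Some complete local domain of dimension $d$ with an isolated singularity is in $\clG{r}$, has format $(m,n)$, and is not Gorenstein.
\item[(ii)] The homogeneous coordinate ring of some smooth arithmetically Cohen--Macaulay variety of codimension $3$ in $\PP^{d+2}_\kk$ is in $\clG{r}$, has format $(m,n)$, and is not Gorenstein.
\item[(iii)] One has $d\le 4$ and $m\ge 6$, and either
\[
n=2 \text{ and } m-r\in\{3,5,6,7,\dots\}\qquad\text{or}\qquad n\ge 3\text{ and } m-r\ge 4\,.
\]
\end{enumerate}
\end{res*}

In particular, over every field, each class $\clG{r}$ contains cones of every type $n\ge 2$ over smooth threefolds. The second theorem is the counterpart for the class $\clB$.

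\begin{res*}[Theorem II]
Let $\kk$ be a field and let $d\ge2$, $m$, and $n$ be integers. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Some complete local domain of dimension $d$ with an isolated singularity is in $\clB$ and has format $(m,n)$.
\item[(ii)] The homogeneous coordinate ring of some smooth arithmetically Cohen--Macaulay variety of codimension $3$ in $\PP^{d+2}_\kk$ is in $\clB$ and has format $(m,n)$.
\item[(iii)] One has $d\le 4$, and either $n=2$ and $m\ge5$ is odd, or $n\ge 3$ and $m\ge 6$.
\end{enumerate}
\end{res*}

The bound $d\le 4$ comes from the third theorem, which applies to all classes and has no Cohen--Macaulay hypothesis.

\begin{res*}[Theorem III]
Let $R$ be a complete local ring of embedding codepth $3$. If $R_\p$ is Gorenstein for every prime ideal $\p$ of height at most $4$, then $R$ is Gorenstein or Golod. In particular, $R$ is not in $\clB$, and if it is in $\clG{r}$, then it is Gorenstein.
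\end{res*}

Thus Avramov's conjecture is true for complete rings that are regular in codimension $4$, and it is false for every $r$ if $4$ is replaced by $3$. The Golod alternative in Theorem III is needed: the $2\times2$ minors of a generic $2\times 4$ matrix define an isolated singularity of dimension $5$ and type $3$.

The restrictions on $m$, $n$, and $r$ in Theorems I and II are proved for all complete domains, and the construction also yields Cohen--Macaulay rings of dimensions $0$ and $1$ with these invariants. The restrictions in Theorem I are those conjectured in \cite[7.4]{CVW2}, together with the known exclusion of $m=5$. We do not prove them for rings that are not domains, and we do not study realizability in the classes $\mathbf{H}(p,q)$ and $\mathbf{T}$.

The closest earlier results concern ideals in the linkage class of a complete intersection. For those, Huneke and Ulrich \cite{HU1,HU2} showed that the Gorenstein property is detected in codimension $4$ and that the quotient rings can be smoothed in codimension $3$. Guerrieri, Ni, and Weyman \cite[6.1]{GNW} read their Tor algebras off pairs of partitions. Theorem III assumes nothing about the linkage class. Our examples are built with graded versions of generic links \cite{PS,HU1} and of the general double links of Kustin and Miller \cite{KM}. We track products by means of a module whose self-dual resolution was studied by Chmiel, Guerrieri, Ni, and Weyman \cite{CGNW}. Over finite fields we adapt Poonen's sieve \cite{Po}.
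\begin{equation*}
\ast \ \ast \ \ast
\end{equation*}
We fix notation and collect the facts used in the proofs. Let $(Q,\n,k)$ be a regular local ring or a positively graded polynomial ring over $k$; in the second case all data are homogeneous. Let $R=Q/I$ have projective dimension $3$ and minimal free resolution
\[
F\;=\;0\longrightarrow Q^n\longrightarrow Q^{m+n-1}\longrightarrow Q^m\longrightarrow Q\longrightarrow 0\,.
\]
We also call $(m,n)$ the format of $I$. Equip $F$ with a graded-commutative differential graded algebra structure \cite[1.3]{BE} and set $A=F\otimes_Qk$. The product of the classes of two minimal generators in $A_1=I/\n I$ is non-zero if and only if their Koszul relation is a minimal generator of the module of relations.

\begin{pg}[The classes]\label{classes}
The ring $R$ is in $\clG{r}$, where $r\ge2$, if $A_1$, $A_2$, and $A_3$ have bases in which the only non-zero products, up to graded-commutativity, are $\mathbf e_i\mathbf f_i=\mathbf g_1$ for $1\le i\le r$. It is in $\clB$ if they are $\mathbf e_1\mathbf e_2=\mathbf f_3$ and $\mathbf e_1\mathbf f_1=\mathbf e_2\mathbf f_2=\mathbf g_1$.

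For $\gamma$ in $F_3^*=\Hom_Q(F_3,Q)$, let $\rho(\gamma)$ be the rank of the bilinear form $A_1\times A_2\to k$ induced by $(e,f)\mapsto\gamma(ef)$. It depends only on $\gamma$ modulo $\n F_3^*$. Assume $I\subseteq\n^2$. The multiplication tables in \cite[2.1]{AKM} show that if $m\ge4$ and $\rho(\gamma)\ge2$, then either $A_1A_1=0$ and $R$ is in $\clG{\rho(\gamma)}$, or $A_1A_1\ne0$ and $R$ is in $\clB$. The ring $R$ is Golod if and only if $A_1A_1=0=A_1A_2$; see \cite[1.4.3]{Av}.
\end{pg}

\begin{pg}[Linkage]\label{linkage}
Let $I$ be perfect. The complex $F^*$ is a minimal resolution of the canonical module $\omega=\Ext^3_Q(R,Q)$, and we use the same symbol for an element of $F_3^*$ and its image in $\omega$. Let $a=\partial e$, $a'=\partial e'$, $a''=\partial e''$ be a regular sequence that generates an ideal $\fa\subsetneq I$. Then $J=\fa:I$ is perfect of grade $3$, and $I/\fa$ is a canonical module for $Q/J$. The natural map $\omega\to\Ext_Q^3(Q/\fa,Q)\cong Q/\fa$ gives an isomorphism
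\[
\omega\xrightarrow{\ \cong\ }J/\fa\,,\qquad \gamma\longmapsto\gamma(ee'e'')\,.
\]
See \cite{PS} and \cite[\S5]{BE}.
\end{pg}

\begin{pg}[The module $M_\gamma$]\label{M}
Let $I$ be perfect, and for $\gamma\in F_3^*$ set $M_\gamma=\omega/R\gamma$. The Leibniz rule gives $e\,\partial g=(\partial e)g$ for $e\in F_1$ and $g\in F_3$. Hence the map $F_1\to F_2^*$ given by $e\mapsto\gamma(e\,\cdot)$ lifts the map $R\to\omega$ that sends $1$ to $\gamma$. It follows that $\rho(\gamma)$ is the rank of $\Tor_1^Q(R,k)\to\Tor_1^Q(\omega,k)$.

Suppose that $M_\gamma$ vanishes at all primes of height $3$. At each associated prime of $R$, the map $R\to\omega$ is then a surjection between modules of the same finite length. Thus $0\to R\to\omega\to M_\gamma\to0$ is exact, and $M_\gamma$ has projective dimension at most $4$. The long exact sequence of Tor yields the following relation between Betti numbers over $Q$:
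\begin{equation}\label{eq:betti}
\beta_1(M_\gamma)-\beta_0(M_\gamma)=m-\rho(\gamma)\,.
\end{equation}
It also follows that for every $\gamma$ with $M_\gamma\neq0$, the support of $M_\gamma$ contains a prime of height at most $4$.
\end{pg}

Theorem III is proved in Section \ref{sec:III}. The implications (i)$\Rightarrow$(iii) in Theorems I and II are proved in Section \ref{sec:nec}, and (iii)$\Rightarrow$(ii)$\Rightarrow$(i) in Sections \ref{sec:con}--\ref{sec:spec}.

\section{Proof that a ring that is Gorenstein in codimension $4$ is Gorenstein or Golod}\label{sec:III}

\noindent
In this section $Q$ is local, $I\subseteq\n^2$, and heights are measured in $Q$. We begin with two lemmas.

\begin{res}[Lemma]\label{ass}
If $R$ is not Golod, then $I$ has an associated prime of height $3$.
\end{res}

\begin{proof}
The associated primes of $I$ have height at most $3$; assume that they all have height at most $2$. At each of them $\partial_3$ is split injective. For $e,e',e''\in F_1$ one has $\partial(ee'e'')\in IF_2$, so $ee'e''$ lies in $IF_3$ at each associated prime. Hence $ee'e''\in IF_3$.

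Let $e_1,\dots,e_m$ be a basis for $F_1$ and set $a_i=\partial e_i$. As $Q$ is factorial and $F_3\neq0$, one has $m\ge3$. For distinct $i,j,l$ and $f\in F_2$ the Leibniz rule gives
\begin{align*}
a_ie_je_l-a_je_ie_l+a_le_ie_j&=\partial(e_ie_je_l)\in\n IF_2\,,\\
a_ie_jf-a_je_if&=-e_ie_j\partial f\in\n IF_3\,.
\end{align*}
The $a_i$ are linearly independent in $I/\n I$, so $e_ie_j\in\n F_2$ and $e_if\in\n F_3$. Thus $R$ is Golod.
\end{proof}

\begin{res}[Lemma]\label{krull}
Let $X$ be a finitely generated graded module over $Q[y]=Q[y_1,\dots,y_h]$, and let $\eta_1,\dots,\eta_h\in\n$. Let $\q$ be a prime of $Q$, and let $\fP$ be the contraction to $Q[y]$ of an ideal of $k(\q)[y]$ generated by $c$ linear forms. If $X_\fP$ is not cyclic, then the $Q$-module $X/(y-\eta)X$ fails to be cyclic at some prime of height at most $\hgt\q+c$.
\end{res}

\begin{proof}
The prime $\fP$ has height at most $\hgt\q+c$. It is homogeneous, so it lies in the maximal ideal $(\n,y)=(\n,y-\eta)$. The localization of $Q[y]/\fP$ at this ideal has dimension at least $\dim Q+h-\hgt\q-c$, and killing the elements $y_i-\eta_i$ lowers the dimension by at most $h$. Therefore the image of $\fP$ under $y\mapsto\eta$ lies in a prime of $Q$ of height at most $\hgt\q+c$. This prime has the asserted property, as the locus where $X$ is not cyclic is closed.
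\end{proof}

\begin{pg}[Reduction to the Cohen--Macaulay case]
Assume that $R$ satisfies the hypothesis of Theorem III and is neither Gorenstein nor Golod. If $\depth R_\p\le1$, then $\hgt\p\le4$ by the Auslander--Buchsbaum Formula, so $R_\p$ is Gorenstein. Thus $R$ satisfies Serre's condition $(S_2)$. A catenary local ring with this property is equidimensional and has no embedded primes \cite[2.4.1]{Hart}. By \pgref{ass} the ideal $I$ has height $3$, so it is perfect. The assumptions now say:
\begin{equation}\label{eq:hyp}
\text{$\omega$ is not cyclic, but $\omega_\p$ is cyclic whenever $\hgt\p\le7$.}
\end{equation}
We show that this forces $A_1A_1=0=A_1A_2$, which is a contradiction.
\end{pg}

\begin{pg}[The product $A_1\cdot A_1$]
Suppose that $ee'\notin\n F_2$ for some $e,e'\in F_1$. By prime avoidance we may change $e'$ by an element of $\n F_1$ and choose $e''$ so that the boundaries $a,a',a''$ form a regular sequence. Adopt the notation of \pgref{linkage}. One has $ee'e''\in JF_3$ and hence
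\[
ae'e''-a'ee''+a''ee'=\partial(ee'e'')\in\n JF_2\,.
\]
As $ee'$ is part of a basis for $F_2$, this gives $a''\in\n J+(a,a')$.

Set $C=Q/(a,a')$ and $N=J/(a,a')$. The ideal $N$ of $C$ is a maximal Cohen--Macaulay $C$-module and contains a regular element. It is not cyclic, since $N/Ca''\cong\omega$. Let $\q$ be minimal among the primes at which $N$ is not cyclic. Then $N_\q$ defines a line bundle on the punctured spectrum of $C_\q$. By a theorem of Grothendieck \cite[XI, 3.13]{SGA}, every line bundle on the punctured spectrum of a complete intersection of dimension at least $4$ is trivial. If $\dim C_\q\ge4$, then taking sections gives $N_\q\cong C_\q$, which is false. Thus $\hgt\q\le5$.

By \eqref{eq:hyp} the module $(N/Ca'')_\q$ is cyclic, so $N\otimes k(\q)$ has rank exactly $2$. Let $v_1,\dots,v_h$ generate $N$ and write $a''=\sum\eta_iv_i$ in $N$ with $\eta_i\in\n$. Set $X=N[y]/Q[y]\sum y_iv_i$, so that $X/(y-\eta)X\cong\omega$. The two coordinates of $\sum y_iv_i$ in $N\otimes k(\q)[y]$ are linear forms, and $X$ needs two generators at the prime that they define. Now \pgref{krull} contradicts \eqref{eq:hyp}.
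\end{pg}

\begin{pg}[The product $A_1\cdot A_2$]
Suppose that $F_3$ has a basis $g_1,\dots,g_n$ with $g_1=ef$ for some $e\in F_1$ and $f\in F_2$. Set $a=\partial e$ and $P=Q/(a)$; note that $a\neq0$. The square of the operator $\partial+e$ on $F$ is multiplication by $a$. This is a matrix factorization in the sense of Eisenbud \cite{Ei}, so
\[
T=\Coker(\partial+e\colon F_0\oplus F_2\longrightarrow F_1\oplus F_3)
\]
is a maximal Cohen--Macaulay $P$-module. There is an exact sequence
\[
0\longrightarrow F_3/aF_3\longrightarrow T\longrightarrow I/(a)\longrightarrow0\,.
\]
Indeed, the cokernel of $F_3\to T$ is $F_1/(Qe+\partial F_2)$. Moreover, $ue+\partial f'=0$ with $u\in Q$ and $f'\in F_2$ forces $u=0$ and $f'=\partial g$ for some $g\in F_3$, whence $ef'=ag$.

In particular, $T$ is free of rank $n+1$ at each minimal prime of $P$. Let $s_i$ be the image of $g_i$ in $T$. As $s_1$ is also the image of $-\partial f$, it lies in $\n T$. Set $T^\vee=\Hom_P(T,P)$. Since $\Ext^1_P(T,P)=0$, one has
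\[
\omega\cong\Ext^1_P(I/(a),P)\cong\Coker\bigl((s_1,\dots,s_n)\colon T^\vee\to P^n\bigr)\,.
\]
The cokernel of $(s_2,\dots,s_n)\colon T^\vee\to P^{n-1}$ is a module $M_\gamma$, and it is non-zero as $\omega$ is not cyclic. By \pgref{M} its support contains a prime $\q$ of height at most $4$. By \eqref{eq:hyp} the space $M_\gamma\otimes k(\q)$ has rank $1$.

Let $W$ be the $k(\q)$-span of the image of $T$ in $\Hom_P(T^\vee,k(\q))$, and let $W'$ be the span of the images of $s_2,\dots,s_n$. By the last paragraph $W'$ has rank $n-2$. If $W$ has rank $l$, then the pairing between $T$ and $T^\vee$ has an $l\times l$ minor outside $\q$, so $T_\q$ has a free summand of rank $l$. Hence $l\le n+1$, and $W/W'$ has rank at most $3$.

Let $v_1,\dots,v_h$ generate $T$ and write $s_1=\sum\eta_iv_i$ with $\eta_i\in\n$. The graded module
\[
X=\Coker\bigl((\textstyle\sum y_iv_i,s_2,\dots,s_n)\colon T^\vee[y]\to P[y](1)\oplus P[y]^{n-1}\bigr)
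\]
satisfies $X/(y-\eta)X\cong\omega$. The coordinates of $\sum y_iv_i$ in $(W/W')[y]$ are at most three linear forms. Over the residue field of the prime that they define, the map above has rank $n-2$, so $X$ needs two generators there. Again \pgref{krull} contradicts \eqref{eq:hyp}. This proves Theorem III.
\end{pg}

\section{Proof that the numerical conditions are necessary}\label{sec:nec}

\noindent
Let $R=Q/I$ be a complete local domain that is not Gorenstein and belongs to $\clG{r}$ or $\clB$; in the second case set $r=2$. It is not Golod. If it has an isolated singularity, then $\dim R\le4$ by Theorem III. The rest of this section makes no assumption on the singularity.

By \pgref{ass} the ideal $I$ is perfect, so $n\ge2$. Choose $\gamma$ with $\rho(\gamma)=r$ and set $M=M_\gamma$. The element $\gamma$ is a minimal generator of the torsion-free $R$-module $\omega$ of rank $1$. By \pgref{M} the module $M$ is perfect of grade $4$, with a minimal presentation matrix of size $(n-1)\times(n-1+m-r)$. On $R$-modules one has $\Ext^3_Q(-,Q)\cong\Hom_R(-,\omega)$. Applying $\Ext_Q(-,Q)$ to $0\to R\to\omega\to M\to0$ therefore gives an exact sequence
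\[
0\longrightarrow R\xrightarrow{\ \gamma\ }\omega\longrightarrow\Ext^4_Q(M,Q)\longrightarrow0\,.
\]
Thus $\Ext_Q^4(M,Q)\cong M$, and $\beta_4(M)=n-1$.

The maximal minors of the presentation matrix generate an ideal of height $4$. This height is at most $m-r+1$ by \cite[2.1]{BV}, so $m-r\ge3$. If equality holds, then the Buchsbaum--Rim complex is a minimal resolution of $M$; see \cite[2.16]{BV}. Its last module has rank $\binom n2$, so $\binom n2=n-1$ and $n=2$.

If $n=2$, then $M$ is the quotient of $Q$ by a Gorenstein ideal of height $4$ with $m-r+1$ minimal generators. Almost complete intersections are not Gorenstein, by Kunz \cite{Ku}, so $m-r\ne4$.

Two known facts about perfect ideals of grade $3$ supply the remaining restrictions. An ideal of class $\clG{r}$ with $m=5$ is Gorenstein \cite[4.5(b)]{CVW2}. An ideal of class $\clB$ with $n=2$ has odd $m$, by Brown \cite[4.5]{Br}; see also \cite[4.4]{CVW2}. This proves (i)$\Rightarrow$(iii) in Theorems I and II.

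\section{Proof that two constructions preserve smoothness in codimension $3$}\label{sec:con}

\noindent
From now on $Q$ is a positively graded polynomial ring over $\kk$. When we adjoin variables, we keep the symbols $Q$, $\n$, $I$, $F$, and so on for the extended objects.

\begin{pg}[Good ideals]
Call a finitely generated $Q$-module \emph{$c$-smooth} if, outside a closed subset of $\Spec Q$ of codimension at least $7$, it is locally isomorphic to the structure sheaf of a closed subscheme that is empty or smooth over $\kk$ of codimension $c$. Call a homogeneous perfect ideal $I$ of grade $3$ \emph{good} if $Q/I$ is $3$-smooth and some $\kk$-rational point of $\Spec Q$ lies outside $V(I)$.

We say that $I$ has \emph{distinct degrees} if each of $F_1$ and $F_3$ has a homogeneous basis with pairwise different degrees. Its \emph{top product} is then the product of the two basis elements of $A_1$ of highest degree. A \emph{seed} is a good ideal with distinct degrees such that $\rho$ vanishes on the basis element of $F_3^*$ of highest degree. These properties persist when variables are adjoined.
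\end{pg}

\begin{pg}[Generic and monic elements]\label{generic}
Let $V$ be a graded free module with homogeneous basis $v_1,\dots,v_h$. A \emph{generic} element of $V$ is $\sum y_iv_i$, where the $y_i$ are new variables with positive degrees that make the sum homogeneous. It lies in $\n V$, and it can be given any large degree. We always choose this degree sufficiently large compared with all degrees chosen earlier. If $\deg v_1<\dots<\deg v_h$, then one can also form the \emph{monic} element $v_h+\sum_{i<h}y_iv_i$, again with new variables of positive degree.

Where $y_h$ is invertible, a generic element is $y_h$ times a monic element in the variables $y_i/y_h$. This factor does not affect the constructions below, provided that the variable $t$ in \pgref{double} is also rescaled. So over $y_h\neq0$ the generic construction is the product of the monic one with a torus. To prove smoothness, it therefore suffices to treat generic elements.

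For example, \emph{if $I$ is good and $\gamma\in F_3^*$ is generic or monic, then $M_\gamma$ is $4$-smooth.} Indeed, where $R$ is smooth, $\omega$ is locally free of rank $1$. A generic $\gamma$ is then locally a linear form in the $y_i$ with at least one invertible coefficient.
\end{pg}

\begin{res}[Lemma]\label{link}
Let $I$ be good with distinct degrees and format $(m,n)$. Choose in turn a generic or monic element $e$ and generic elements $e',e''$ of $F_1$, with boundaries $a,a',a''$. Then $J=(a,a',a''):I$ is good, has distinct degrees, and has top product zero. Its format is $(n+3,m)$ if $e$ is generic and $(n+3,m-1)$ if $e$ is monic. It is a seed if $e$ is generic or the top product of $I$ is zero.
\end{res}

\begin{proof}
\emph{Smoothness.} Let $e$ be generic. Outside a set of codimension at least $7$, the ideal $I$ is locally either the unit ideal or generated by the entries of a column $x=(x_1,x_2,x_3)$ of functions with independent differentials. In the first case $J$ is generated by $a,a',a''$, and these have independent differentials.

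In the second case the column $(a,a',a'')$ is $Ux$ for a $3\times3$ matrix $U=(u_{ij})$. The matrix that expresses the generators of $I$ in terms of $x$ has rank $3$, so the entries of $x$ and $U$ have independent differentials. They define a smooth map to affine space, and we may treat them as variables. In particular, $\fa=(a,a',a'')$ has height $3$, and locally $J=(a,a',a'',\det U)$.

Where $x_i$ is invertible one has $J=\fa$; differentiation with respect to the $i$th column of $U$ shows smoothness. Where $u_{11}u_{22}-u_{12}u_{21}$ is invertible, Cramer's rule gives $J=(a,a',\det U)$; now differentiate with respect to $x_1,x_2,u_{33}$. The other $2\times2$ minors are handled alike. What remains is the locus where $x=0$ and $U$ has rank at most $1$, and it has codimension $7$.

For either choice of $e$, the element $a'$ of $J$ is non-zero at some rational point, since $V(I)$ misses one. Thus $J$ is good.

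\emph{Generators.} Let $\gamma_1,\dots,\gamma_n$ be a homogeneous basis for $F_3^*$. By \pgref{linkage} the ideal $J$ is generated by $a,a',a''$ and the elements $b_j=\gamma_j(ee'e'')$. Their relations are generated by the Koszul relations on $a,a',a''$ and the relations
\[
(\varphi\partial)(ee'e'')=\varphi(e'e'')a-\varphi(ee'')a'+\varphi(ee')a''\,,
\]
where $\varphi$ runs through a basis for $F_2^*$. All coefficients lie in $\n$, so the $n+3$ generators are minimal. Set $\sigma=\deg a+\deg a'+\deg a''$. The degrees $\deg b_j=\sigma+\deg\gamma_j$ are distinct and exceed $\deg a''>\deg a'>\deg a$. The listed relations have degree less than $\sigma$, while $\deg a''+\deg b_j>\sigma$. Hence the top product of $J$ is zero.

\emph{The canonical module.} It is $I/\fa=F_1/L$, where $L=\partial F_2+Qe+Qe'+Qe''$. It is minimally generated by the basis of $F_1$, with the last element omitted if $e$ is monic. This gives the format and the distinct degrees. Let $\xi$ be the generator of highest degree. By \pgref{M}, applied to $J$, the number $\rho(\xi)$ is the rank of the map $J/\n J\to L/\n L$ given by multiplication with $\xi$.

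The module $L$ is generated in degrees at most $\deg a''$, so $b_j\xi\in\n L$. The identity $a\xi=\partial(e\xi)+(\partial\xi)e$ shows that $a\xi\in\n L$ if $e\xi\in\n F_2$, and this holds under either hypothesis in the statement. In the same way $a'\xi$ and $a''\xi$ lie in $\n L$. Thus $\rho(\xi)=0$.
\end{proof}

The second construction adds generators to $I$ without changing $M_\gamma$. By \eqref{eq:betti} it must then increase $\rho$.

\begin{res}[Lemma]\label{double}
Let $I$ be good of format $(m,n)$, and let $\gamma\in F_3^*$ be homogeneous with $M_\gamma$ $4$-smooth. Either let $e\in F_1$ be generic and set $\delta=2$; or assume that $I$ has distinct degrees and $\rho(\gamma)=0$, let $e$ be monic, and set $\delta=1$. Let $e'\in F_1$ be generic, and set $a=\partial e$ and $a'=\partial e'$. Adjoin a variable $t$ of degree $\deg a+\deg a'+\deg\gamma>0$, and set
\[
\theta(\xi)=\gamma(ee'\xi)+t\,\partial\xi\quad\text{for }\xi\in F_1\,,\qquad J=(a,a')+\theta(F_1)\,.
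\]
\begin{enumerate}
\item[(a)] The ideal $J$ is good of format $(m+\delta,\beta_0(M_\gamma)+1)$. The canonical module of $Q/J$ has a homogeneous minimal generator $\gamma'$ with $M_{\gamma'}\cong M_\gamma$ and $\rho(\gamma')=\rho(\gamma)+\delta$.
\item[(b)] If $\delta=2$, then $J\subseteq\n^2$. The ring $Q/J$ is then in $\clB$ if $\gamma\in\n F_3^*$, and it is in $\clG{\rho(\gamma)+2}$ otherwise.
\item[(c)] If $\delta=2$ and $I$ has distinct degrees, then so has $J$, and $J$ is a seed unless it has type $1$.
\end{enumerate}
\end{res}

\begin{proof}
As in \pgref{link}, the sequence $a,a'$ is regular. Set $C=Q/(a,a')$, $N=I/(a,a')$, and $N^\vee=\Hom_C(N,C)$, and let $\iota\in N^\vee$ be the inclusion. For $f\in F_2$ the equality $\partial(ee'f)=0$ gives the first of the identities
\begin{equation}\label{eq:theta}
\theta(\partial f)=\gamma(ef)a'-\gamma(e'f)a\,,\qquad\theta(e)=ta\,,\qquad\theta(e')=ta'\,.
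\end{equation}
Thus $\theta$ induces an element $\bar\theta\in N^\vee$ with image $J/(a,a')$.

Choose $a''\in I$ that is regular on $C$. Evaluation at $a''$ identifies $N^\vee$ with $((a,a',a''):I)/(a,a')$ and sends $\iota$ to $a''$. By \pgref{linkage} we get an isomorphism
\begin{equation}\label{eq:dual}
\omega\cong N^\vee/C\iota\qquad\text{with}\qquad\gamma\longmapsto\bar\theta\,.
\end{equation}
It does not depend on the resolution of $R$, and it raises degrees by $\deg a+\deg a'$.

\emph{Smoothness.} Let $e$ be generic, and work outside a set of codimension at least $7$. Where $I$ is the unit ideal one has $J=(a,a',t+t_0)$, with $t_0$ independent of $t$. This ideal defines a smooth subscheme of codimension $3$.

Near a point of $V(I)$ write $I=(x_1,x_2,x_3)$, $a=u\cdot x$, and $a'=v\cdot x$ as in \pgref{link}. The Koszul complex on $x$ provides a generator $\gamma_0$ of $\omega$. Under \eqref{eq:dual} it corresponds to the map that sends $x_i$ to the $i$th entry of the cross product $u\times v$. Write $\gamma=w\gamma_0$, where $w$ is independent of the new variables. Then $\bar\theta$ sends $x$ to $(t+t_0)x+w\,u\times v$ for some $t_0$ independent of $t$. After a translation of $t$ one has
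\[
J=(a,a',z_1,z_2,z_3)\qquad\text{with}\qquad z=tx+w\,u\times v\,.
\]
As $M_\gamma\cong R/(w)$ is $4$-smooth, either $w$ is invertible or $x_1,x_2,x_3,w$ have independent differentials. In the first case we rescale $t$ and assume $w=1$. We may therefore treat the entries of $x,u,v$ and $t$ as variables, and $w$ as either $1$ or a further variable. The identities
\[
u\cdot z=ta\,,\qquad v\cdot z=ta'\,,\qquad x\times z=w(a'u-av)
\]
justify the second column of the next table. The third column gives variables for which the Jacobian determinant of these generators is invertible. The last row is used only if $w$ is a variable.
\[
\begin{array}{c|c|c}
\text{invertible element}&\text{generators of $J$}&\text{variables}\\ \hline
t&z_1,\,z_2,\,z_3&x_1,\,x_2,\,x_3\\
x_1&a,\,a',\,z_1&u_1,\,v_1,\,t\\
wu_1&a,\,z_2,\,z_3&x_1,\,v_2,\,v_3\\
u_2v_3-u_3v_2&a,\,a',\,z_1&x_2,\,x_3,\,w
\end{array}
\]
One may permute the indices and interchange $u$ and $v$. At a point not covered one has $t=0$ and $x=0$, and either $u=v=0$, or $w=0$ and $u\times v=0$. These loci have codimensions $10$ and $7$. Thus $Q/J$ is $3$-smooth for either choice of $e$. In particular, the proper ideal $J$ has height at least $3$. As before, $a'$ is non-zero at some rational point.

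\emph{The canonical module.} Both $N$ and $\bar\theta(N)$ contain regular elements of $C$. So $\bar\theta$ is multiplication by a unit of the total ring of fractions, and
\[
0\longrightarrow N\xrightarrow{\ \bar\theta\ }C\longrightarrow Q/J\longrightarrow0
\]
is exact. As $N$ and $C$ have projective dimension $2$, the ideal $J$ is perfect of grade $3$, and hence good. The canonical module of $Q/J$ is $\Ext^1_C(Q/J,C)=N^\vee/C\bar\theta$. Let $\gamma'$ be the class of $\iota$. By \eqref{eq:dual} one has
\[
M_{\gamma'}=N^\vee/(C\bar\theta+C\iota)\cong M_\gamma\,.
\]

\emph{Generators.} Map $F_1\oplus Q\e\oplus Q\e'$ onto $J$ by $\theta$, $\e\mapsto a$, and $\e'\mapsto a'$. One has $N=F_1/(\partial F_2+Qe+Qe')$, and $\bar\theta$ is injective. By \eqref{eq:theta} the kernel $K$ is therefore generated by the $m+n+2$ elements
\begin{equation}\label{eq:rel}
\begin{gathered}
\lambda(f)=\partial f+\gamma(e'f)\e-\gamma(ef)\e'\quad\text{for $f$ in a basis for $F_2$}\,,\\
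e-t\e\,,\qquad e'-t\e'\,,\qquad\kappa=a\e'-a'\e\,.
\end{gathered}
\end{equation}
If $e$ is generic, then all their coefficients lie in $\n$. If $e$ is monic, then $e-t\e$ is the only exception, because $\rho(\gamma)=0$. So $J$ needs exactly $m+\delta$ generators. Now \eqref{eq:betti}, applied to $I$ and to $J$, gives $\rho(\gamma')=\rho(\gamma)+\delta>0$. In particular, $\gamma'$ is a minimal generator, and $Q/J$ has type $\beta_0(M_\gamma)+1$. This proves (a).

\emph{Products.} Let $e$ be generic; then $J\subseteq\n^2$ by its definition. By \pgref{classes} it suffices for (b) to decide whether all Koszul relations lie in $\n K$. If $\gamma\in\n F_3^*$, then $J$ has format $(m+2,n+1)$, so $K$ needs $m+n+2$ generators. Thus $\kappa\notin\n K$, and $Q/J$ is in $\clB$.

Otherwise choose $g\in F_3$ with $\gamma(g)=1$. For $\xi\in F_1$ one has
\begin{align*}
\kappa&=-\lambda(\partial g)\,,\\
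a\xi-\theta(\xi)\e&=\lambda(e\xi)+(\partial\xi)(e-t\e)\,,\\
a'\xi-\theta(\xi)\e'&=\lambda(e'\xi)+(\partial\xi)(e'-t\e')\,,
\end{align*}
and these elements lie in $\n K$. For the remaining Koszul relations use a second grading. Give the variables introduced with $e$ and $e'$ degree $1$, give $t$ degree $2$, and give all other variables degree $0$. The relations \eqref{eq:rel} have degree $2$ or $3$. The Koszul relation between the images under $\theta$ of two basis elements has degree $4$, so it lies in $\n K$. This proves (b).

\emph{Degrees.} In the situation of (c), the generators of $J$ have degrees $\deg a$, $\deg a'$, and $\deg t+\deg\xi$, for $\xi$ in a basis for $F_1$. These are distinct, as $\deg a<\deg a'<\deg t$. In $N^\vee/C\bar\theta$ the generator $\gamma'$ has degree $0$. The other minimal generators come from those of $M_\gamma$ via \eqref{eq:dual}, so they have distinct positive degrees. By (b) the space $A_1A_2$ for $Q/J$ is spanned by one homogeneous element, and $\gamma'$ is non-zero on it. Generators of other degrees vanish on it, so they have $\rho=0$. This proves (c).
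\end{proof}

\section{Proof that good ideals of all the listed formats exist}\label{sec:formats}

\noindent
Let $I_0$ be the ideal $(x_1,x_2,x_3)$ in $\kk[x_1,x_2,x_3]$, where $\deg x_i=i$. It is good, with distinct degrees and format $(3,1)$. By \pgref{generic}--\pgref{double} there are four moves on good ideals with distinct degrees. In the last two, $e$ is generic.
\[
\begin{array}{c|l|l|l}
\text{move}&\text{construction}&(m,n)\text{ becomes}&\text{the result is}\\ \hline
1&\text{\pgref{link}, $e$ generic}&(n+3,m)&\text{a seed}\\
2&\text{\pgref{link}, $e$ monic}&(n+3,m-1)&\text{a seed if the top product was $0$}\\
3&\text{\pgref{double}, $\gamma$ monic}&(m+2,n)&\text{in some $\clG{r}$; a seed if $n\ge2$}\\
4&\text{\pgref{double}, $\gamma$ generic}&(m+2,n+1)&\text{in $\clB$; a seed}
\end{array}
\]

\begin{pg}[The seeds]\label{seeds}
Repeating move 3 on $I_0$ gives the formats $(m,1)$ for all odd $m\ge3$, with top product zero for $m\ge5$. From these, moves 1 and 2 give the format $(4,2)$ and seeds of the formats $(4,n)$ for all $n\ge3$.

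Move 4 turns $I_0$ into a seed of format $(5,2)$. With move 3 we now have $(m,2)$ for all $m\ge4$, and move 1 gives seeds of format $(5,n)$ for $n\ge4$. The ideal of format $(4,2)$ was produced by \pgref{link}, so its top product is zero, and move 2 turns it into a seed of format $(5,3)$.

Finally, move 3 gives seeds of all formats with $m\ge6$ and $n\ge2$. Thus every format with $m\ge4$ and $n\ge2$ belongs to a good ideal with distinct degrees, and this ideal can be chosen to be a seed unless the format is $(4,2)$.
\end{pg}

\begin{pg}[The class $\clB$]\label{B}
Let $(m,n)$ be as in Theorem II(iii). By \pgref{seeds} there is a good ideal with distinct degrees and format $(m-2,n-1)$. Move 4 turns it into a good ideal of class $\clB$ and format $(m,n)$.
\end{pg}

\begin{pg}[The class $\clG{r}$]\label{G}
Let $m$, $n$, and $r$ be as in Theorem I(iii). If $m-r\ge4$, start with a seed of format $(m-r,n)$ and a monic $\gamma\in F_3^*$. If $m-r=3$, then $n=2$ and $r\ge3$; start with $I_0$ and a generic $\gamma$. In both cases $\rho(\gamma)=0$, and $M_\gamma$ is $4$-smooth with $\beta_0(M_\gamma)=n-1$.

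If $r$ is odd, apply \pgref{double} once with $\delta=1$. Then, for either parity, apply it $\lfloor r/2\rfloor$ times with $\delta=2$. After each step replace $\gamma$ by $\gamma'$. The result is a good ideal of format $(m,n)$. The element $\gamma$ used in the last step has $\rho(\gamma)=r-2$. It is not in $\n F_3^*$: for $r\ge3$ because $\rho(\gamma)>0$, and for $r=2$ because it is monic. By \pgref{double}(b) the result is of class $\clG{r}$.
\end{pg}

\section{Proof that good ideals specialize to smooth projective varieties}\label{sec:spec}

\noindent
It remains to pass to a standard grading and to reduce the number of variables.

\begin{res}[Lemma]\label{bertini}
Let $I$ be a good ideal in $Q=\kk[y_1,\dots,y_h]$, where $\deg y_i=w_i$, and let $2\le\nu\le6$. There exist $D\ge1$ and forms $f_i$ of degree $Dw_i$ in $S=\kk[x_0,\dots,x_\nu]$ such that, under the map $y_i\mapsto f_i$, the ideal $IS$ defines a subscheme of $\PP^\nu$ that is empty or smooth of codimension $3$.
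\end{res}

\begin{proof}
Let $Z\subseteq V(I)$ be a closed set of codimension at least $7$ in $\Aff^h$ such that $V(I)\setminus Z$ is smooth. On a standard chart of $\PP^\nu$ the forms give a map $f\colon\Aff^\nu\to\Aff^h$. Its value and first partial derivatives at $x$ form a point $jf(x)$ of $\Aff^N$, where $N=h(\nu+1)$.

Let $\Sigma\subseteq\Aff^N$ consist of the points whose value lies in $Z$, or whose value lies in $V(I)\setminus Z$ and whose derivative does not map onto the normal space of $V(I)$. This set is closed, and its codimension is at least $\min\{7,3+(\nu-2)\}=\nu+1$. Call a closed point $x$ of $\PP^\nu$ \emph{bad} if $jf(x)\in\Sigma$ on some standard chart. By the Jacobian criterion it suffices to find $f$ without bad points.

\emph{Infinite fields.} Take $D=1$. For each geometric point $x$ of a chart, the linear map $f\mapsto jf(x)$ is surjective. So the pairs $(f,x)$ with $jf(x)\in\Sigma$ have codimension at least $\nu+1$, and a general $f$ has no bad point.

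\emph{Finite fields, points of low degree.} Let $\kk$ have $q$ elements and characteristic $p$. Following the method of \cite{Po}, choose $f$ uniformly at random and let $D$ grow. Forms of any fixed degree at least $D$ restrict surjectively to a finite subscheme of degree at most $D$; see \cite[2.1]{Po}. Hence $jf(x)$ is uniformly distributed in $\kk(x)^N$ if $\deg x\le D/(\nu+1)$. Such a point is bad with probability at most
\[
\pi_x=\min\bigl\{c\,q^{-(\nu+1)\deg x},\;1-q^{-h\deg x}\bigr\}\,,
\]
where $c$ depends only on $\Sigma$ and $\nu$. The first bound comes from the codimension of $\Sigma$. The second holds because $V(I)$ is a weighted cone that misses a rational point.

There are $O(q^{\nu l})$ closed points of degree $l$, so $\sum\pi_x$ converges and $\pi=\prod(1-\pi_x)$ is positive. Choose $E$ with $\sum_{\deg x\ge E}\pi_x<\pi/2$. For large $D$ the events at the finitely many points of degree less than $E$ are independent, again by \cite[2.1]{Po}. So with probability at least $\pi/2$ there is no bad point of degree at most $D/(\nu+1)$.

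\emph{Finite fields, points of high degree.} It remains to show that, on a fixed chart, the probability of a bad point of degree greater than $D/(\nu+1)$ tends to $0$. Set $D'=\lfloor(D-1)/p\rfloor$. A uniformly random $f$ can be produced as
\[
f_i=f_i^\circ+g_{i0}^p+x_1g_{i1}^p+\dots+x_\nu g_{i\nu}^p\,,
\]
where the $f_i^\circ$ and $g_{il}$ are independent uniformly random polynomials of degree at most $Dw_i$ and $D'$, respectively. Fix $f^\circ$. As $\partial f_i/\partial x_l=\partial f_i^\circ/\partial x_l+g_{il}^p$, one has $jf(x)=\Phi(x,g(x))$ for a polynomial map $\Phi\colon\Aff^\nu\times\Aff^N\to\Aff^N$ of degree $O(D)$. For each fixed $x$ this map is bijective on geometric points. Therefore $Y_0=\Phi^{-1}(\Sigma)$ has dimension at most $N-1$.

Relabel the $g_{il}$ as $g_1,\dots,g_N$, with corresponding coordinates $\xi_1,\dots,\xi_N$, and set $Y_i=Y_{i-1}\cap\{\xi_i=g_i(x)\}$. By B\'ezout's theorem, the number of irreducible components of each $Y_i$ is bounded by a fixed polynomial in $D$. Call a component \emph{high} if it has a point over a closed point $x\in\Aff^\nu$ of degree greater than $D/(\nu+1)$.

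Given $g_1,\dots,g_{i-1}$, the function $\xi_i-g_i$ can vanish on a given high component of $Y_{i-1}$ only if $g_i$ takes a prescribed value at such a point $x$. By \cite[2.5]{Po} this has probability at most $q^{-\min\{D',\,\deg x\}}$, which is exponentially small in $D$. So with probability tending to $1$ it happens for no $i$ and no high component. In that case the high components of $Y_i$ have dimension at most $N-1-i$, by induction, and $Y_N$ has none. A point $x$ with $jf(x)\in\Sigma$ gives the point $(x,g(x))$ of $Y_N$, so no such $x$ has degree greater than $D/(\nu+1)$.
\end{proof}

\begin{pg}[Conclusion]
Let $0\le d\le4$ and let $I\subseteq\n^2$ be one of the ideals from \pgref{B} or \pgref{G}. Apply \pgref{bertini} with $\nu=d+2$. The ideal $IS$ is proper and homogeneous of height at least $3$. As $I$ is perfect of grade $3$, so is $IS$, and $F\otimes_QS$ is a resolution of $S/IS$; see \cite[3.5]{BV}. This resolution is minimal because the $f_i$ have positive degree, and it inherits the algebra structure of $F$. Hence $S/IS$ is a standard graded Cohen--Macaulay algebra of dimension $d$ with the same class and format as $Q/I$. It is not Gorenstein, since $n\ge2$.

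For $d\ge2$ this algebra is smooth away from the vertex and has depth at least $2$. It is therefore normal and, being graded, a domain; the same holds after any extension of $\kk$. So it is the coordinate ring of a smooth variety of codimension $3$ in $\PP^{d+2}_\kk$. This proves (iii)$\Rightarrow$(ii) in Theorems I and II. Finally, a coordinate ring as in (ii) is excellent, so its completion at the vertex is a normal domain of dimension $d$ with an isolated singularity. This proves (ii)$\Rightarrow$(i).
\end{pg}

\end{document}
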